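\documentclass[preprint,aps,prb]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Unique determination of the correlation parameters of a quarter-filled chain from the optical sum rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The optical sum rule of the dimerized, extended Hubbard chain that describes the Bechgaard salts is studied at finite temperature in the thermodynamic limit. One value of the oscillator strength only confines the repulsions $U$ and $V$ to a curve. We prove that its relative variation on any interval of temperature determines both of them uniquely, for arbitrary coupling and dimerization, and we give the inversion formulas. The plasma frequency, the hopping integrals, the bond lengths and input from quantum chemistry are not needed. For equal bond lengths, absolute data also determine the two hopping integrals, and almost any five temperatures suffice. Repulsions of longer range are treated as well.
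\end{abstract}

\maketitle

The strength of the Coulomb interactions in the Bechgaard salts has been debated for about forty years. There is broad agreement on the minimal model of a stack. It is a quarter-filled band of holes with Hamiltonian $H=H_t+W$, where
\begin{align}
H_t&=-t_1\sum_{i\,{\rm even},\sigma}(c^\dagger_{i\sigma}c_{i+1\sigma}+{\rm h.c.})
     -t_2\sum_{i\,{\rm odd},\sigma}(c^\dagger_{i\sigma}c_{i+1\sigma}+{\rm h.c.}),\nonumber\\
W&=U\sum_i n_{i\uparrow}n_{i\downarrow}+V\sum_i n_in_{i+1}.
\label{H}
\end{align}
It involves: i) two hopping integrals $t_1\ge t_2>0$, on bonds of lengths $d_1$ and $d_2$; ii) the repulsion $U$ within a molecule; iii) the repulsion $V$ between adjacent molecules. When this is explicitly stated, we will add to $W$ terms $V_r\sum_i n_in_{i+r}$ with $2\le r\le R$, and we write $V_1=V$, $V_2=V'$. There is much less agreement on the values of these parameters, although they control the charge gap and the tendency to charge ordering.

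What is known about them? Charge-transfer spectra gave the first orders of magnitude \cite{mazumdar}. The optical conductivity of Eq.~(\ref{H}) has since been calculated at zero temperature by exact diagonalization \cite{favand} and with the dynamical density-matrix renormalization group \cite{benthien}, but its main features depend only weakly on $U$. Values of $V/t_1$ as different as 0.7 and 2 have been proposed for (TMTSF)$_2$ClO$_4$ (see Refs.~\cite{benthien,mila}). For (TMTTF)$_2$PF$_6$, recent {\it ab initio} calculations \cite{yoshimi} give $U/t_1\simeq11$, $V/t_1\simeq5$ and $V'/t_1\simeq3$, whereas the estimates deduced from optics are $U/t_1=7$ and $V/t_1=2.8$ \cite{mila}.

These optical estimates rest on the sum rule \cite{maldague,baeriswyl}. Let $f$ be the free energy per site of the infinite chain at quarter filling and at temperature $T=1/\beta$. The bonds of type $j$ contribute $-K_j$ to the kinetic energy per site, with $K_j=-t_j\,\partial f/\partial t_j$. The total oscillator strength of the model, Drude peak included, is
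\begin{equation}
S(T)\equiv\int_0^\infty{\rm Re}\,\sigma(\omega)\,d\omega=w_1K_1+w_2K_2,
\qquad w_j=\frac{\pi e^2d_j^2}{2\hbar^2\Omega},
\label{sum}
\end{equation}
where $\Omega$ is the volume per molecule. Jacobsen \cite{jacobsen} compared $S$ with a non-interacting value inferred from the plasma frequency. Mila \cite{mila} calculated this ratio at $T=0$ on finite clusters, and obtained for each compound a curve in the $(U/t_1,V/t_1)$ plane. This is the starting point of the present work. The method needs $t_2/t_1$ and the non-interacting weight as input, and the position along the curve has to be taken from quantum chemistry.

It is also sensitive to the geometry. The direct argument for $V\neq0$ in (TMTTF)$_2$PF$_6$ is that the measured ratio, 0.73, lies below the value 0.733 reached for $U\to\infty$, $V=0$ and $t_2/t_1=0.7$. Now, with $\epsilon_k^2=t_1^2+t_2^2+2t_1t_2\cos2k$, the ground-state values of $K_1+K_2$ and $K_1-K_2$ are the integrals of $\epsilon_k$ and $(t_1^2-t_2^2)/\epsilon_k$, with measure $2dk/\pi$ on $[0,\pi/4]$ for $U=0$ and $dk/\pi$ on $[0,\pi/2]$ for $U=\infty$. In units of $t_1$, these elliptic integrals equal 0.7682 and 0.168 in the first case, 0.5634 and 0.300 in the second. If $d_2$ exceeds $d_1$ by only 2\%, Eq.~(\ref{sum}) lowers the limiting ratio to 0.729, and that argument is no longer conclusive.

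In this paper, we show that the external input can be dispensed with if the sum rule is used at several temperatures, the Hamiltonian being kept fixed. The function $S$ is analytic in $\beta$ on the whole real axis. Its values on any interval $I$ of positive temperatures, however low, therefore fix the coefficients of
\begin{equation}
S=A_0\,\beta\,\left(1+A_1\beta+A_2\beta^2+A_3\beta^3+\dots\right).
\label{series}
\end{equation}
We will prove the following statements.

i) For the model of Eq.~(\ref{H}), whatever $t_1,t_2,w_1,w_2>0$,
\begin{gather}
V=\tfrac{16}{3}A_1,\label{V}\\
16U^3+95U^2V+356UV^2+326V^3=4096\,(A_3-4A_1A_2),\label{U}
\end{gather}
and Eq.~(\ref{U}) has exactly one real root $U$. So {\it the knowledge of $S$ on $I$, up to an unknown constant factor, determines $U$ and $V$.}

ii) If $S$ is known in absolute value and $w_1=w_2$ is given, $t_1$ and $t_2$ are also uniquely determined. For given $w_1\ne w_2$, there are at most two pairs $(t_1,t_2)$.

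iii) If $V'$ is included and the $t_j$ and $w_j$ are given, $S$ determines $(U,V,V')$ uniquely in the domain $U>0$, $0\le V\le U$, $0\le V'\le U/2$. This domain contains the values of Ref.~\cite{yoshimi}.

iv) For any finite range $R$, Eq.~(\ref{V}) still holds. Given the $t_j$ and $w_j$, almost every $(U,V_1,\dots,V_R)$ is determined by $S$ up to finitely many possibilities.

v) In cases i) to iii), a few temperatures chosen almost arbitrarily in $I$ can replace the whole interval. Their number is given in Table~\ref{tab:count}.

That the temperature dependence of optical weights carries microscopic information is not a new idea. Aichhorn {\it et al.} \cite{aichhorn} proposed to extract the magnetic exchange of quarter-filled ladders from it. Uniqueness theorems are also known for much richer data, namely the thermal averages of all the terms of the Hamiltonian \cite{anshu}, or the momentum- and frequency-resolved structure factor of a magnet \cite{paul}. High-temperature expansions are used for that purpose in Ref.~\cite{paul}. Here we have one number per temperature, and it is the average of an operator that does not contain the interaction. We know of no earlier uniqueness result for such data.

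Let us start with analyticity, for an arbitrary range $R\ge1$. Define
\[
\Phi=\lim_{L\to\infty}L^{-1}\ln{\rm Tr}\,e^{\alpha N-\beta H},
\]
where $N$ is the particle number and $L$ the number of sites. A Jordan-Wigner transformation maps the model onto a periodic quantum spin chain with finite-range interactions. Araki's theorem \cite{araki} states that the free energy of such a chain is analytic in the couplings at every nonzero temperature. Hence $\Phi$ is analytic for all real values of $\alpha$ and of $\lambda=\beta(t_1,t_2,U,V_1,\dots,V_R)$. To work at fixed density, we also need $\partial_\alpha^2\Phi>0$.

This can be seen with the world-line representation of an open chain (see e.g. Ref.~\cite{aizenman}). The signs of the $t_j$ can be gauged away, so we take $t_j\ge0$. If the orbitals $(i,\sigma)$ are ordered first by spin and then by position, $-H_t$ has non-negative matrix elements in the occupation basis. The expansion of the trace in powers of $H_t$ then defines a probability measure on periodic trajectories, with a factor $t_jd\tau$ for each hop and a factor $\exp(\alpha N-\int_0^\beta Wd\tau)$.

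Select the orbitals $(i,\uparrow)$ with $i$ a multiple of $R+1$, and call one of them idle if it takes part in no hop. The probability of this event is the ratio of the partition functions without and with the hopping terms that involve this orbital. These terms have norm at most $t_1+t_2$, so the probability is at least $e^{-\beta(t_1+t_2)}$. Now fix the whole trajectory except for the occupations of the idle selected orbitals. Since these orbitals do not interact with each other, their occupations are independent. For each of them, the logarithm of the ratio of the two probabilities is bounded in modulus by $h=|\alpha|+\beta(|U|+4\sum_r|V_r|)$. The variance of $N$ is at least the mean of its conditional variance, so that, up to a term of order $1/L$,
\begin{equation}
\frac{\langle N^2\rangle-\langle N\rangle^2}{L}\ \ge\ \frac{e^{-\beta(t_1+t_2)}}{4(R+1)\cosh^2(h/2)}.
\end{equation}
This convexity bound is locally uniform in $\alpha$ and passes to the limit, which gives $\partial^2_\alpha\Phi>0$.

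The density $\partial_\alpha\Phi$ increases from 0 to 2, so the equation $\partial_\alpha\Phi=1/2$ has a unique solution $\alpha(\lambda)$. It is analytic by the implicit function theorem, and so is $-\beta f=\min_\alpha(\Phi-\alpha/2)$. Therefore
\[
S=\sum_jw_jt_j\,\frac{\partial(-\beta f)}{\partial(\beta t_j)}
\]
is jointly analytic in the parameters and in $\beta$, including at $\beta=0$.

Let us now calculate the coefficients, keeping both $V$ and $V'$. High-temperature series for extended Hubbard models have been obtained before \cite{bartkowiak}, but we need the dimerized chain at fixed density, and the calculation can be done by hand. The terms of $\beta f$ that depend on the $t_j$ are required up to degree five in $\lambda$. Since $f$ is even in each $t_j$, such a term is either of order at most one in the interaction or of order two in the hopping. In both cases, the shift of $\alpha$ caused by the perturbation can be ignored because $\Phi-\alpha/2$ is stationary. We set
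\begin{gather*}
\rho=\tfrac14,\qquad q=\rho(1-\rho)=\tfrac3{16},\qquad m=1-2\rho=\tfrac12,\\
s=t_1^2+t_2^2,\qquad p=t_1^2t_2^2,\qquad Q=(7s^2+2p)/48.
\end{gather*}

We begin with the terms of order zero and one in the interaction. For free particles, $G_{il}=\langle c^\dagger_{i\sigma}c_{l\sigma}\rangle$ is the matrix $F(\alpha+\beta\hat t\,)$, where $F(x)=1/(1+e^{-x})$ and $\hat t$ has entries $t_1$ and $t_2$ on the bonds. At $\alpha_0=-\ln3$, the function $F$ and its first three derivatives equal $\rho$, $q$, $qm$ and $q(1-6q)$. All sites are equivalent by symmetry, and $G_{ii}=\rho$ gives $\alpha=\alpha_0-m\beta^2s/2+O(\beta^4)$. On a bond of type 1, the entry of $\hat t^{\,3}$ is $t_1^3+2t_1t_2^2$. The value of $G$ on such a bond is thus
\begin{equation}
G_1=q\beta t_1\left[1-\frac{\beta^2}{48}(7t_1^2+8t_2^2)\right]+O(\beta^5).
\end{equation}
$G_2$ follows by exchanging $t_1$ and $t_2$, and $G_{i,i+2}=qm\beta^2t_1t_2/2+O(\beta^4)$. The free energy $f_0$ of the free chain obeys $\partial f_0/\partial t_j=-2G_j$. The first-order correction $f_1=\langle W\rangle/L$ is given by Wick's theorem, and its Hartree part does not depend on the $t_j$ because the density is uniform. Omitting terms independent of the $t_j$, we get
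\begin{align}
f_0&=-q\beta s+\tfrac12q\beta^3Q+O(\beta^5),\label{f0}\\
f_1&=-\sum_rV_r\left(G_{0,r}^2+G_{1,r+1}^2\right)\label{fock}\\
&=-Vq^2\beta^2(s-2\beta^2Q)-\tfrac12V'q^2m^2\beta^4p+O(\beta^6).\label{f1}
\end{align}

We next turn to the term of order two in the hopping. There are four possible hops per bond, and perturbation theory gives a contribution $-\beta sg$ to $f$, with
\begin{equation}
g=\int_0^1du\,\left\langle n_a(1-n_b)\,e^{-u\beta\Delta}\right\rangle_{\rm cl}.
\label{g}
\end{equation}
Here $a=(0,\uparrow)$, $b=(1,\uparrow)$, and $\Delta$ is the change of $W$ when a particle moves from $a$ to $b$. The average is taken in the classical lattice gas ($t_1=t_2=0$) with density $\rho$ per orbital.

As usual for expansions at fixed density \cite{georges}, we write $W=\frac12\sum_{\mu\ne\nu}v_{\mu\nu}\delta n_\mu\delta n_\nu$, where $\mu,\nu$ label the orbitals, $v_{\mu\mu}=0$ and $\delta n_\mu=n_\mu-\rho$. This only shifts $\alpha$ and the origin of energies, and the shifted $\alpha$ is $\alpha_0+O(\beta^2)$. From now on, sums run over the orbitals other than $a$ and $b$. With $\phi_a=\sum_\mu v_{a\mu}\delta n_\mu$ and $\phi_b=\sum_\mu v_{b\mu}\delta n_\mu$, we have $\Delta=\phi_b-\phi_a$. The couplings are listed in Table~\ref{tab:v}, from which one obtains
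\begin{align}
\Sigma_1&=\textstyle\sum v_{a\mu}v_{b\mu}=2UV+4VV',\nonumber\\
\Sigma_2&=\textstyle\sum v_{a\mu}^2=U^2+3V^2+4V'^2,\nonumber\\
\Sigma_3&=\textstyle\sum v_{a\mu}^2v_{b\mu}=UV(U+V)+2VV'(V+V'),\nonumber\\
\Sigma_4&=\textstyle\sum v_{a\mu}^3=U^3+3V^3+4V'^3,\nonumber\\
\Sigma_5&=\textstyle\sum v_{a\mu}v_{\mu\nu}v_{\nu b}=U^2V+5V^3+12UVV'+16VV'^2,\nonumber\\
\Sigma_6&=\textstyle\sum v_{a\mu}v_{\mu\nu}v_{\nu a}=8UV^2+12UV'^2+16V^2V'.
\end{align}

Let $\langle\cdots\rangle'$ denote the average, at the same $\alpha$, in the gas from which $a$ and $b$ have been removed. In that gas, $\langle\delta n_\mu\rangle'=O(\beta^2)$, and the covariance of $n_\mu$ and $n_\nu$ is $q\delta_{\mu\nu}-\beta q^2v_{\mu\nu}+O(\beta^2)$. The third cumulant is $qm+O(\beta)$ for three identical orbitals and $O(\beta)$ otherwise. The function $\Lambda(x,y)=\ln\langle e^{-\beta(x\phi_a+y\phi_b)}\rangle'$, which is symmetric by reflection, is therefore
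\begin{align}
\Lambda(x,y)={}&-\beta(x+y)\langle\phi_a\rangle'
+\frac{\beta^2q}{2}\left[(x^2+y^2)(\Sigma_2-\beta q\Sigma_6)+2xy(\Sigma_1-\beta q\Sigma_5)\right]\nonumber\\
&-\frac{\beta^3qm}{6}\left[(x^3+y^3)\Sigma_4+3xy(x+y)\Sigma_3\right]+O(\beta^4).
\label{Lambda}
\end{align}
In the full gas, the probability $P_{n_an_b}$ of the occupations of $a$ and $b$ is proportional to $\exp[\alpha(x+y)-\beta Vxy+\Lambda(x,y)]$, with $x=n_a-\rho$ and $y=n_b-\rho$. So Eq.~(\ref{g}) factorizes as
\begin{equation}
g=P_{10}\,B,\qquad B=\int_0^1du\;e^{\Lambda(1-\rho-u,\,u-\rho)-\Lambda(1-\rho,\,-\rho)}.
\end{equation}

To obtain $P_{10}$, note that Eq.~(\ref{Lambda}) implies
\begin{equation}
\gamma\equiv\ln\frac{P_{11}P_{00}}{P_{10}^2}
=-\beta V+\beta^2q\Sigma_1-\beta^3(q^2\Sigma_5+qm^2\Sigma_3)+O(\beta^4).
\end{equation}
The density is fixed, so $P_{11}=\rho-P_{10}$ and $P_{00}=1-\rho-P_{10}$. Hence $q-P_{10}=(e^\gamma-1)P_{10}^2$, and
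\begin{equation}
P_{10}/q=1-q\gamma-\tfrac12qm^2\gamma^2-q\left(\tfrac16-2q+5q^2\right)\gamma^3+O(\gamma^4).
\label{P}
\end{equation}
In the integral that defines $B$, one has $x+y=m$ and $xy=-q+u(1-u)$. Using $x^2+y^2=m^2-2xy$, $x^3+y^3=m^3-3mxy$ and $\int_0^1u(1-u)du=1/6$, we find
\begin{equation}
B=1-\frac{\beta^2q}{6}(\Sigma_2-\Sigma_1)
+\frac{\beta^3q}{12}\left[2q(\Sigma_6-\Sigma_5)+m^2(\Sigma_4-\Sigma_3)\right]+O(\beta^4).
\label{B}
\end{equation}
The product of Eqs.~(\ref{P}) and (\ref{B}) is $g/q=1+qV\beta+g_2\beta^2+g_3\beta^3+O(\beta^4)$, with
\begin{align}
-256\,g_2&=\Sigma_1+8\Sigma_2+6V^2\nonumber\\
&=2\,(4U^2+UV+15V^2+2VV'+16V'^2),\label{g2}\\
4096\,g_3&=60V\Sigma_1-24V\Sigma_2+20\Sigma_3+16\Sigma_4+3\Sigma_5+24\Sigma_6-25V^3\nonumber\\
&=16U^3-U^2V+332UV^2-34V^3\nonumber\\
&\quad+V'\,(36UV+288UV'+664V^2-8VV'+64V'^2).\label{g3}
\end{align}

These results can be checked in two ways. The first two terms of $-\beta sg$ coincide with the terms linear in $s$ in Eqs.~(\ref{f0}) and (\ref{f1}). Besides, for $V=V'=0$ the sites of the classical gas are independent, and $g=P-2P^2[1-(1-e^{-\beta U})/\beta U]$, where $P$ is the value of $P_{10}$ for $\gamma=-\beta U$. Expanding this expression gives $g_2=-U^2/32$ and $g_3=U^3/256$, as it should.

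Collecting all the terms, the part of $f$ that depends on the hopping is
\begin{equation}
-q\beta s\,(1+qV\beta+g_2\beta^2+g_3\beta^3)+\tfrac12q\beta^3Q\,(1+4qV\beta)-\tfrac12q^2m^2V'p\,\beta^4+O(\beta^5).
\label{f}
\end{equation}
According to Eq.~(\ref{sum}), $S=-{\cal D}f$ with ${\cal D}=\sum_jw_jt_j\partial/\partial t_j$. Let us define $s_w=w_1t_1^2+w_2t_2^2$, $\eta=(w_1+w_2)p/s_w$ and $\kappa=(7s+\eta)/48$. Then ${\cal D}s=2s_w$, ${\cal D}p=2s_w\eta$ and ${\cal D}Q=4s_w\kappa$, so that
\begin{equation}
A_0=\tfrac38s_w,\qquad A_1=\tfrac3{16}V,\qquad A_2=g_2-\kappa,\qquad
A_3=g_3-\tfrac34V\kappa+\tfrac3{128}V'\eta .
\label{A}
\end{equation}

We can now prove the statements, starting with the case $V'=0$. Equation~(\ref{V}) is contained in Eq.~(\ref{A}). The hopping integrals and the bond lengths enter $A_2$ and $A_3$ only through $\kappa$, which cancels in the combination
\[
A_3-4A_1A_2=g_3-\tfrac34Vg_2 .
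\]
With Eqs.~(\ref{g2}) and (\ref{g3}), this is Eq.~(\ref{U}). The derivative of its left-hand side with respect to $U$ is $48U^2+190UV+356V^2$. This quadratic form is positive definite because $190^2<4\times48\times356$. The cubic is thus strictly increasing, which proves i).

Once $U$ and $V$ are known, $A_2$ gives $\kappa$ and $A_0$ gives $s_w$. If $w_1=w_2$ is known, we get $s$, and then $p$ from $48\kappa=7s+2p/s$. The numbers $t_1^2$ and $t_2^2$ are the roots of $z^2-sz+p$. For general $w_1$ and $w_2$, the value of $s_w$ defines a straight line in the $(t_1^2,t_2^2)$ plane. Along this line $\kappa$ is a polynomial of degree exactly two, so there are at most two solutions. This proves ii).

Let us now include $V'$, the $t_j$ and $w_j$ being given. Equation~(\ref{A}) provides $V$ and the two quantities $X=-128g_2$ and $Y=4096g_3+96\eta V'$. Their Jacobian ${\cal J}=\partial_UX\,\partial_{V'}Y-\partial_{V'}X\,\partial_UY$ can be written
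\begin{align}
{\cal J}/8={}&192V'(2U^2+UV'-6V'^2)+16V(U^2+4UV'-12V'^2)\nonumber\\
&+669V^2(U-2V')+V(8U^2-VV')+12\eta(8U+V).
\end{align}
In the domain of iii), the first four terms are non-negative and the last one is positive. Suppose that two distinct points of this domain have the same $V$ and the same $X$. Since $X$ increases strictly with $U\ge0$ and with $V'\ge0$, they are joined by an arc of constant $X$ along which $U$ decreases when $V'$ increases. This arc stays in the domain, because its endpoint with the smallest $U$ and the largest $V'$ belongs to it. Along the arc, $dY/dV'={\cal J}/(8U+V)>0$. So the two points have different values of $Y$, which proves iii).

For an arbitrary range $R$, the terms with $r\ge2$ enter $g$ only through the $\Sigma$'s, that is at order $\beta^2$ and beyond. Hence Eq.~(\ref{V}) is unchanged. The derivatives of the $A_k$ at vanishing interaction follow from Eq.~(\ref{fock}). Those with respect to $U$ are zero. For those with respect to $V_r$, note that $G_{i,i+r}^2$ is even in $\beta$. Moreover, the leading term of $G_{i,i+r}$ is $\beta^rF^{(r)}(\alpha_0)/r!$ times the product of the $r$ intermediate hopping integrals.

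This leading term does not vanish. Indeed, with $z=e^\alpha$, one has $F^{(r)}=z\Pi_r(z)/(1+z)^{r+1}$, where $\Pi_1=1$ and $\Pi_{r+1}=(1-rz)\Pi_r+z(1+z)\Pi_r'$. The polynomial $\Pi_r$ has integer coefficients and leading coefficient $\pm1$, so $z=1/3$ cannot be a root. At vanishing interaction, $\partial A_k/\partial V_r$ is thus zero for even $k$ and for $k<2r-1$, and nonzero for $k=2r-1$.

Consider then the polynomial map
\[
(U,V_1,\dots,V_R)\mapsto(A_2,A_1,A_3,\dots,A_{2R-1}).
\]
When all the $V_r$ vanish, $\partial A_2/\partial U=-U/16$, and the Jacobian is $CU+O(U^2)$ with $C\neq0$. So the map is a local diffeomorphism outside a set of measure zero. By Sard's theorem, almost every point is then sent to a regular value. The preimage of a regular value is a discrete real algebraic set, hence a finite set. This proves iv).

It remains to replace the interval $I$ by finitely many temperatures. We use a dimension count in the spirit of Sontag's theorem on the identification of analytic systems \cite{sontag}. Let $D(\theta,T)$ be analytic, with $\theta$ in a manifold of dimension $d$ and $T\in I$. Then, for almost every $(T_1,\dots,T_{d+1})\in I^{d+1}$, any $\theta$ such that $D(\theta,T_l)=0$ for all $l$ satisfies $D(\theta,\cdot)\equiv0$.

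To see this, suppose that $D(\theta,\cdot)\not\equiv0$ vanishes at all the $T_l$. Each zero has a finite order $k_l$, so that $\partial_T^{k_l-1}D(\theta,T_l)=0$ and $\partial_T^{k_l}D(\theta,T_l)\ne0$. For given orders, the implicit function theorem shows that these conditions define a manifold of dimension $d$ in the variables $(\theta,T_1,\dots,T_{d+1})$. Its projection on $I^{d+1}$ has measure zero, and there are only countably many choices of the orders.

We apply this to $D=S_\theta-S_{\theta_0}$, where $\theta$ stands for the $d$ parameters that are not given and $\theta_0$ for their true values. For each $\theta_0$, almost any $d+1$ temperatures then carry the same information as the whole function $S$. This proves v). For instance, when the hopping integrals and the $w_j$ are known, three temperatures select a single point of the $(U,V)$ plane.

In the first two cases of Table~\ref{tab:count}, the solution is also locally stable. Assume that $(U,V)\neq(0,0)$ and, if the hopping integrals are unknown, that $t_1\ne t_2$. The inversion given above is then smooth, so no directional derivative of $S_\theta$ at $\theta_0$ vanishes for all $T$. Taking this derivative as $D$, with the direction in the unit sphere as the variable, we conclude that $\theta\mapsto(S_\theta(T_l))_l$ has an injective differential at $\theta_0$ for almost all choices of temperatures. Near $\theta_0$, the error on the parameters is thus at most proportional to the error on the data.

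We have no explicit bound on the constant of proportionality, and it will be large if the temperatures are close to each other. In practice, one should fit the data to a finite-temperature calculation of $S$ rather than continue them to $\beta=0$. What has been proved is that this fit has only one exact solution.

The size of the effect can be estimated by the mechanism of Ref.~\cite{aichhorn}; this estimate is not rigorous and has not been used above. For large $U$ and $V=0$, the spins form a Heisenberg chain with an exchange $J$ quadratic in the hopping \cite{ogata}. They contribute $J\langle\frac14-{\bf S}_l\cdot{\bf S}_{l+1}\rangle$ to $K_1+K_2$, and this drops from $J\ln2$ to $J/4$ on the scale $T\sim J$. With $J\simeq420$~K for (TMTTF)$_2$PF$_6$ \cite{dumm}, the total drop is about 16~meV, while $K_1+K_2\simeq0.1$~eV. Variations of a few percent can thus be expected below room temperature.

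Three conditions have to be kept in mind for applications. First, the hopping integrals of these salts change with thermal expansion, so the data must be taken at, or corrected to, a fixed structure. Second, the interval $I$ must lie where a purely one-dimensional description is adequate, in particular above the ordering temperatures. Third, $S$ is the full weight of the model. The part carried by the upper Hubbard band is small at quarter filling \cite{maldague}, but it counts as an error on the data if it is left out. We have not analyzed measurements of this kind, and we do not propose new numerical values of $U$ and $V$.

In conclusion, the one-parameter ambiguity of the zero-temperature analysis is not a limitation of the sum rule itself. For the quarter-filled, dimerized, extended Hubbard chain, the relative variation of the oscillator strength with temperature fixes both $U$ and $V$ at any coupling, and its absolute value gives access to the hopping integrals. Optical measurements can thus in principle provide an independent test of the quantum-chemical and {\it ab initio} parameters on which their interpretation has relied so far.

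\begin{thebibliography}{99}
\bibitem{mazumdar} S. Mazumdar and S. N. Dixit, Phys. Rev. B {\bf 34}, 3683 (1986).
\bibitem{favand} J. Favand and F. Mila, Phys. Rev. B {\bf 54}, 10425 (1996); cond-mat/9604036.
\bibitem{benthien} H. Benthien and E. Jeckelmann, Eur. Phys. J. B {\bf 44}, 287 (2005); cond-mat/0501263.
\bibitem{mila} F. Mila, Phys. Rev. B {\bf 52}, 4788 (1995); cond-mat/9502074.
\bibitem{yoshimi} K. Yoshimi, T. Misawa, T. Tsumuraya, and H. Seo, Phys. Rev. Lett. {\bf 131}, 036401 (2023); arXiv:2210.13726.
\bibitem{maldague} P. F. Maldague, Phys. Rev. B {\bf 16}, 2437 (1977).
\bibitem{baeriswyl} D. Baeriswyl, J. Carmelo, and A. Luther, Phys. Rev. B {\bf 33}, 7247 (1986).
\bibitem{jacobsen} C. S. Jacobsen, J. Phys. C {\bf 19}, 5643 (1986).
\bibitem{aichhorn} M. Aichhorn, P. Horsch, W. von der Linden, and M. Cuoco, Phys. Rev. B {\bf 65}, 201101 (2002); cond-mat/0108465.
\bibitem{anshu} A. Anshu, S. Arunachalam, T. Kuwahara, and M. Soleimanifar, Nature Phys. {\bf 17}, 931 (2021).
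\bibitem{paul} N. Paul, T. Schuster, and J. Alicea, arXiv:2611.15859.
\bibitem{araki} H. Araki, Commun. Math. Phys. {\bf 14}, 120 (1969).
\bibitem{aizenman} M. Aizenman and E. H. Lieb, Phys. Rev. Lett. {\bf 65}, 1470 (1990).
\bibitem{bartkowiak} M. Bartkowiak, J. A. Henderson, J. Oitmaa, and P. E. de Brito, Phys. Rev. B {\bf 51}, 14077 (1995).
\bibitem{georges} A. Georges and J. S. Yedidia, J. Phys. A {\bf 24}, 2173 (1991).
\bibitem{sontag} E. D. Sontag, J. Nonlinear Sci. {\bf 12}, 553 (2002).
\bibitem{ogata} M. Ogata and H. Shiba, Phys. Rev. B {\bf 41}, 2326 (1990).
\bibitem{dumm} M. Dumm, A. Loidl, B. W. Fravel, K. P. Starkey, L. K. Montgomery, and M. Dressel, Phys. Rev. B {\bf 61}, 511 (2000).
\end{thebibliography}

\begin{table}[h]
\caption{Number of generic temperatures at which it is sufficient to know $S$. In the first three lines $V'=0$. In the third line, $S$ is only needed up to a constant factor. The last line refers to the domain of statement iii).}
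\label{tab:count}
\begin{ruledtabular}
\begin{tabular}{llc}
Given & Uniquely determined & Temperatures\\\hline
$t_1,\ t_2,\ w_1,\ w_2$ & $U,\ V$ & 3\\
$w_1=w_2$ & $t_1,\ t_2,\ U,\ V$ & 5\\
none & $U,\ V$ & 7\\
$t_1,\ t_2,\ w_1,\ w_2$ & $U,\ V,\ V'$ & 4\\
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{table}[h]
\caption{Couplings of $a=(0,\uparrow)$ and $b=(1,\uparrow)$ to the other orbitals.}
\label{tab:v}
\begin{ruledtabular}
\begin{tabular}{lcccccc}
Site of $\mu$ & $-2$ & $-1$ & 0 & 1 & 2 & 3\\\hline
Number of orbitals & 2 & 2 & 1 & 1 & 2 & 2\\
$v_{a\mu}$ & $V'$ & $V$ & $U$ & $V$ & $V'$ & 0\\
$v_{b\mu}$ & 0 & $V'$ & $V$ & $U$ & $V$ & $V'$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\end{document}
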